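\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{alg}[prop]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intconv}{intconv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\wt}{wt}

\begin{document}

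\title[Optimal Regularity of Convex Integration Solutions]{Optimal Sobolev Regularity of Convex Integration Solutions for the Hexagonal-to-Rhombic Phase Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular the exactly stress-free states of the geometrically linearized hexagonal-to-rhombic phase transformation can be. For every bounded Lipschitz domain and every affine boundary datum with strain in the interior of the convex hull of the wells, we construct a Lipschitz solution $u$ with $\nabla u\in W^{s,p}_{loc}(\R^2)$ for all $sp<1$. This range is optimal. Unless the boundary strain lies on one of six curves, no solution is $BV$ regular up to the boundary. Yet there is always a solution which is $BV$ regular in the interior, with logarithmically growing variation. This yields the scaling law $\varepsilon|\log\varepsilon|$ for all these boundary data.
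\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the regularity of stress-free microstructures in a planar model for shape-memory alloys. When such an alloy is cooled, its lattice loses symmetry and several \emph{variants of martensite} become energetically optimal. In the geometrically linear theory each variant is represented by a strain. For the \emph{hexagonal-to-rhombic} transformation these strains form the set $K=\{e^{(1)},e^{(2)},e^{(3)}\}$, where
\[
e^{(1)}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
e^{(2)}=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix},\quad
e^{(3)}=\frac12\begin{pmatrix}-1&-\sqrt3\\ -\sqrt3&1\end{pmatrix}.
\]
We write $e(M)=\frac12(M+M^T)$, and $|M|$ for the spectral norm. Throughout, $\Omega\subset\R^2$ is a bounded (connected) Lipschitz domain and $M\in\R^{2\times2}$ satisfies $e(M)\in\intconv(K)$, the interior being taken among the symmetric trace-free matrices. We study the displacements $u\in W^{1,2}_{loc}(\R^2;\R^2)$ with
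\begin{equation}\label{eq:incl}
e(\nabla u)\in K\ \text{ a.e. in }\Omega,\qquad u(x)=Mx\ \text{ in }\R^2\setminus\Omega .
\end{equation}

Convex integration \cite{MS} provides many solutions. Since interfaces carry energy, one would like to know how regular they can be. R\"uland, Zillinger and Zwicknagl \cite{RZZ} constructed Lipschitz solutions with $\nabla u\in W^{s,p}_{loc}$ for $sp<\theta_0$, where $\theta_0\in(0,1)$ is small and depends on $M$. In \cite{RZZ18} they obtained an exponent which is independent of $M$, but not optimal.

\subsection{Main results}

Our first result is that one can take $\theta_0=1$.

\begin{thm}\label{thm:main}
Problem \eqref{eq:incl} has a Lipschitz solution $u$ such that
\[
\nabla u-M\in W^{s,p}(\R^2)\quad\text{for all } s\in(0,1),\ p\in[1,\infty)\text{ with } sp<1 .
\]
This solution is locally affine outside a closed set of box dimension one.
\end{thm}

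The range of exponents cannot be enlarged. For most data the endpoint $BV$ fails as well, whatever the shape of the domain.

\begin{thm}\label{thm:rigid}
Let $u$ be any solution of \eqref{eq:incl}.
\begin{itemize}
\item[(i)] If $s\in(0,1)$ and $sp\ge1$, then $e(\nabla u)\notin W^{s,p}(\Omega)$.
\item[(ii)] If the three numbers $|e(M)-e^{(j)}|$ are distinct and different from $\sqrt3/2$, then $e(\nabla u)\notin BV(\Omega)$.
\end{itemize}
\end{thm}

The data excluded in (ii) lie on the three medians of the triangle $\conv(K)$ and on three circles. The failure of $BV$ regularity can be confined to the boundary, where it is only logarithmic. Let $\Omega_r=\{x\in\Omega:\dist(x,\p\Omega)>r\}$.

\begin{thm}\label{thm:BV}
Problem \eqref{eq:incl} has a solution with $\nabla u\in BV_{loc}(\Omega)$ and $\nabla u\in L^q(\Omega)$ for all $q<\infty$, such that for $0<r<\frac12$
\[
|D^2u|(\Omega_r)\le C|\log r|,\qquad \int_{\Omega\setminus\Omega_r}|\nabla u|\,dx\le Cr,\qquad \sup_{\Omega\setminus\Omega_r}|u-Mx|\le Cr .
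\]
Here $C$ depends only on $\Omega$ and $M$.
\end{thm}

This determines the scaling of the singularly perturbed energy
\[
E_\varepsilon=\inf\Big\{\int_\Omega\dist^2(e(\nabla v),K)\,dx+\varepsilon|D^2v|(\Omega):\ v\in W^{1,2}(\Omega;\R^2),\ v=Mx\text{ on }\p\Omega\Big\}.
\]

\begin{cor}\label{cor:scaling}
For $0<\varepsilon<\frac12$ we have $E_\varepsilon\le C\varepsilon|\log\varepsilon|$. If $\p\Omega$ is of class $C^3$, then also $E_\varepsilon\ge C^{-1}\varepsilon|\log\varepsilon|$.
\end{cor}

The lower bound is due to Ginster, R\"uland, Tribuzio and Zwicknagl \cite{GRTZ}. They proved the upper bound for $M=0$.

The solution in Theorem \ref{thm:BV} has an unbounded skew part. We do not know whether it can be chosen Lipschitz. Nor do we decide which of the data excluded in Theorem \ref{thm:rigid} (ii) admit $BV$ solutions in special domains.

\subsection{Literature and context}

For several multi-well problems, bounded gradients are flexible \cite{MS} while $BV$ gradients are rigid \cite{DM,R16}. The study of the scale between these two regimes began in \cite{RZZ} and was continued in \cite{RZZ18,DPR}. In \cite{RTZ} it was shown that lower bounds on energies such as $E_\varepsilon$ limit the attainable regularity. The whole range $sp<1$ is known for the inclusion $\nabla u\in O(2)$, by the origami constructions of Dacorogna, Marcellini and Paolini (see \cite{DMP} and the discussion in \cite{RZZ18}).

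For \eqref{eq:incl}, this range was to our knowledge only available in the symmetric case $e(M)=0$. There a self-similar star gives a $BV$ solution in a suitable triangle \cite[Section 7]{RZZ}, see also \cite{Conti,Pompe,CPL,CDPRZZ}. Its gradient is unbounded, so Theorem \ref{thm:main} is new even for $M=0$. It is asked in \cite{RZZ} whether there are further solutions of comparable regularity, and it is pointed out in \cite{RZZ18} that no complementary rigidity result is known. Theorems \ref{thm:main}--\ref{thm:BV} address both points.

\subsection{Main ideas}

We write $u$ in terms of a stream function, so that \eqref{eq:incl} becomes a condition on a Hessian. There are three ingredients.
\begin{itemize}
\item[(i)] \emph{A branched laminate with one exact phase.} We take the maximum of the tangent planes of a convex function at the points of a Whitney net and round off its edges by a Moreau envelope \cite{Moreau}. The result is piecewise quadratic, and one of its two phases lies exactly in a well. If the other phase has volume fraction $\mu$, its cost at regularity $sp=\theta$ is of order $\mu^{1-\theta}$. The refinement towards the boundary is in the spirit of \cite{KM}, and the cells are those of Edelsbrunner's mixed complex \cite{Ed}.
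\item[(ii)] \emph{An exponential cut-off of exact patterns.} An open set of average strains is attained by periodic stress-free patterns. These are crossing twins of the kind found in \cite[Section 7]{RZZ} and \cite{R16}. We cut off a pattern of period $h$ by a factor like $1-e^{-\kappa d/h}$, where $d$ is the distance to the boundary. The strain then stays in $\intconv(K)$ and approaches $K$ exponentially fast. After an application of (i), what remains to be treated costs no more than a boundary layer of width $h$. Letting $h\to0$ along the iteration gives Theorem \ref{thm:main}.
\item[(iii)] \emph{A lattice problem for the Legendre transform.} For Theorem \ref{thm:BV} we admit the zero strain as a fourth well. The inclusion then follows from linear conditions on a function on a triangular lattice, similar to the rhombus inequalities for hives \cite{KT}. We solve them on a lattice which refines towards the boundary, and fill the regions of zero strain with stars.
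\end{itemize}

\subsection{Organization of the article}

Section \ref{sec:prelim} contains preliminaries. The convex integration algorithm is set up in Section \ref{sec:alg} and analyzed in Section \ref{sec:quant}, which proves Theorem \ref{thm:main}. Theorem \ref{thm:BV} is proved in Section \ref{sec:lattice}, and Theorem \ref{thm:rigid} and Corollary \ref{cor:scaling} in Section \ref{sec:rigid}. The star is recalled in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{A geometric criterion for regularity}

Instead of interpolating between $L^1$ and $BV$, we use a criterion in the manner of Sickel \cite{Si}. For a bounded open set $D$ and $\theta\in(0,1)$ let
\[
\wt_\theta(D)=\int_D\dist(x,\p D)^{-\theta}\,dx .
\]
This \emph{weight} is finite if $D$ is Lipschitz. None of our constructions depends on $\theta$. Constants which may depend on it are denoted by $C_\theta$.

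\begin{lem}\label{lem:weight}
\begin{itemize}
\item[(i)] If $D$ is convex, has diameter at most $r$ and lies in a strip of width $w$, then $\wt_\theta(D)\le C_\theta\, r\,w^{1-\theta}$.
\item[(ii)] The side lengths of the Whitney squares $Q$ of $D$ satisfy $\sum_Q\ell(Q)^{2-\theta}\le C\wt_\theta(D)$.
\item[(iii)] Let $v$ be bounded, constant on each of the disjoint open sets $D_i$, and zero a.e. outside their union. If $sp=\theta$, then
$[v]^p_{W^{s,p}(\R^2)}\le C_\theta(2\|v\|_\infty)^p\sum_i\wt_\theta(D_i)$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the level sets of the distance to $\p D$ have length at most $\pi r$, and this distance is at most $w$. The coarea formula gives the claim. Part (ii) holds since the distance is comparable to $\ell(Q)$ on $Q$. For (iii), note that for $x\in D_i$
\[
\int_{\R^2}\frac{|v(x)-v(y)|^p}{|x-y|^{2+\theta}}\,dy\le\frac{2\pi}{\theta}(2\|v\|_\infty)^p\dist(x,\p D_i)^{-\theta}.\qedhere
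\]
\end{proof}

\subsection{Matrix space geometry}

Let $J$ be the rotation by $90^\circ$. Solutions of \eqref{eq:incl} are divergence free, so $u=2J\nabla\psi$, and $M=2JH$ with $H$ symmetric. For a symmetric matrix $H$ we set
\[
\tau(H)=\tfrac12\tr H,\qquad z(H)=\tfrac12(H_{11}-H_{22})+iH_{12},\qquad q_H(x)=\tfrac12x\cdot Hx .
\]
The eigenvalues of $H$ are $\tau\pm|z|$. The strain $e(2JH)$ is a linear function of $z(H)$ of norm $2|z(H)|$, and $\tau(H)$ determines the skew part. Viewing a unit vector $n$ as a complex number, we have
\begin{equation}\label{eq:rankone}
\tau(n\otimes n)=\tfrac12,\qquad z(n\otimes n)=\tfrac12n^2 .
\end{equation}
One checks that $e^{(j)}=e(2J\nu_j\otimes\nu_j)$ for the unit vectors $\nu_1,\nu_2,\nu_3$ at the angles $-45^\circ,15^\circ,75^\circ$. We rotate the coordinates so that these angles become $0^\circ,60^\circ,120^\circ$. The wells are then $w_j=\frac12\nu_j^2$. They are the vertices of an open equilateral triangle $\T$ with centre $0$ and side $\sqrt3/2$. With $\W=\{w_1,w_2,w_3\}$, our task is to solve
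\begin{equation}\label{eq:psi}
z(D^2\psi)\in\W\ \text{ a.e. in }\Omega,\qquad\psi=q_H\ \text{ in }\R^2\setminus\Omega,
\end{equation}
for a given $H$ with $z(H)\in\T$. The inclusion is invariant under adding multiples of $|x|^2$, under rotations by $60^\circ$, and under $\psi\mapsto-\psi(J\,\cdot)$.

\subsection{Legendre transforms}

If $F$ is strongly convex, its Legendre transform $f=F^*$ is of class $C^{1,1}$, and $\nabla f(x)=\xi$ holds if and only if $x\in\p F(\xi)$. Here and below $C^{1,1}$ means that the gradient is globally Lipschitz.

\begin{lem}\label{lem:legendre}
Let $F:\R^2\to\R$ be strongly convex and $f=F^*$. Suppose that in some region $F$ is piecewise quadratic on a locally finite partition into convex polygons. If $\sigma$ is an open face, an open edge or a vertex, then $X_\sigma=\p F(\sigma)$ is a (possibly degenerate) convex polygon. In its interior
\[
D^2f=\begin{cases}(D^2F)^{-1}&\text{if $\sigma$ is a face},\\
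\nu\otimes\nu/\p_\nu^2F&\text{if $\sigma$ is an edge with unit tangent $\nu$},\\
0&\text{if $\sigma$ is a vertex}.\end{cases}
\]
In the last case each side of $X_\sigma$ is perpendicular to an edge at $\sigma$.
\end{lem}

\begin{proof}
For a face, $\nabla f$ inverts the affine map $\nabla F$. For an edge, $\p F(\xi_0+t\nu)$ is the segment between the two one-sided gradients. These are affine in $t$, so $X_\sigma$ is a trapezoid. On it $\nabla f(x)=\xi_0+t\nu$, where $x\cdot\nu=\p_\nu F(\xi_0)+t\,\p^2_\nu F$. For a vertex, $\nabla f$ is constant on $X_\sigma=\{x:x\cdot v\le F'(\sigma;v)\text{ for all }v\}$, and the directional derivative $F'(\sigma;\cdot)$ is linear on the sectors between the edges.
\end{proof}

\section{The Convex Integration Algorithm}\label{sec:alg}

\subsection{The replacement construction}

For a positive semidefinite matrix $R$ of rank one we write $R_\omega=R+\omega|R|I$. The following construction is used in the proofs of both Theorem \ref{thm:main} and Theorem \ref{thm:BV}.

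\begin{prop}[Branched laminate]\label{prop:lam}
Given $\mu_0,\epsilon\in(0,1)$, there is $\omega\in(0,\epsilon)$ with the following property. Let $R\ge0$ have rank one, let $0<\mu\le\mu_0$, let $D$ be a bounded Lipschitz domain, and let $f\in C^{1,1}(\R^2)$ satisfy
\[
\tfrac{\mu}{2}R_\omega\le D^2f\le\mu R_\omega .
\]
Then there are a convex function $\tilde f\in C^{1,1}(\R^2)$ with $\tilde f=f$ outside $D$, and a locally finite partition of $D$ into convex polygons on which $D^2\tilde f$ is constant. Each polygon is either \emph{flat}, meaning $D^2\tilde f=0$, or \emph{bent}, meaning $|D^2\tilde f-R|\le\epsilon|R|$. Moreover:
\begin{itemize}
\item[(a)] With $C_\theta$ depending only on $\theta,\mu_0,\epsilon$,
\[
\sum_{P\text{ flat}}\wt_\theta(P)\le C_\theta\wt_\theta(D),\qquad\sum_{P\text{ bent}}\wt_\theta(P)\le C_\theta\,\mu^{1-\theta}\wt_\theta(D).
\]
\item[(b)] The normals to the sides of the flat polygons make angles less than $\epsilon$ with the range of $R$. If $P\ne P'$ are flat, then
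\[
\diam P\le C\dist(P,\p D),\qquad\dist(P,\p D)\le C\dist(P,P'),
\]
where $C$ depends only on $\mu_0,\epsilon,\mu$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: Normalization.} By scaling and rotating we may assume $R=n\otimes n$ for a fixed unit vector $n$. Let $\Lambda$ be a rotated copy of $\Z^2$ with no nonzero vector perpendicular to $n$. Set $L=16(2/(1-\mu_0))^{1/2}$ and $\Lambda_L=\{k\in\Lambda:0<|k|\le L\}$. For $k\in\Lambda_L$ and $\nu=R_\omega^{1/2}k$ we have, as $\omega\to0$,
\[
\nu\to(k\cdot n)n\ne0,\qquad\frac{\nu\otimes\nu}{\nu\cdot R_{\epsilon/2}^{-1}\nu}\to(1+\tfrac\epsilon2)R .
\]
Fix $\omega<\epsilon/2$ so small that, for these finitely many $k$, the vector $\nu$ makes an angle less than $\epsilon$ with $\R n$ and the matrix is within $\epsilon$ of $R$.

We now use $R_\omega^{1/2}x$ as the variable. Then $\frac\mu2I\le D^2f\le\mu I$, and the Hessian $R_{\epsilon/2}$ becomes a matrix $A\ge I$. It suffices to construct $\tilde f$ such that its Hessians belong to
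\begin{equation}\label{eq:list}
\{0,A\}\cup\Big\{\frac{k\otimes k}{k\cdot A^{-1}k}:k\in\Lambda_L\Big\},
\end{equation}
the sides of the flat polygons are normal to vectors in $\Lambda_L$, and the inequalities in (a) and (b) hold in the new variable.

\emph{Step 2: A Whitney net.} Let $D^*=\nabla f(D)$ and $d=\dist(\cdot,\R^2\setminus D^*)$. Define
\[
Z=\bigcup_{m\in\Z}\{\xi\in2^{-m}\Lambda\cap D^*:d(\xi)\le L2^{-m}\},\qquad Y=Z\cup(\R^2\setminus D^*).
\]
For every $t>0$, the points of $Z$ with $d\ge t$ lie in a single lattice $h\Lambda$ with $h\ge t/L$. Hence $Y$ is closed, and distinct points of $Z$ satisfy
\begin{equation}\label{eq:sep}
|\xi-\xi'|\ge d(\xi)/(L+1).
\end{equation}
Given $\eta\in D^*$, choosing $m$ with $2d(\eta)\le L2^{-m}<4d(\eta)$ shows that $\dist(\eta,Z)\le4d(\eta)/L$.

The function $g=f^*-q_{A^{-1}}$ satisfies $\frac{1-\mu_0}{\mu}I\le D^2g\le\frac2\mu I$. Let
\[
\phi(y)=\max_{\xi\in Y}\big(\xi\cdot y-g(\xi)\big),
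\]
and let $S(y)$ be the set of maximizers, so that $\p\phi(y)=\conv S(y)$. Let $\eta=\eta(y)$ be the point with $\nabla g(\eta)=y$. The function $\xi\cdot y-g(\xi)$ falls short of its value at $\eta$ by an amount between $\frac{1-\mu_0}{2\mu}|\xi-\eta|^2$ and $\frac1\mu|\xi-\eta|^2$. Thus every $\xi\in S(y)$ satisfies
\begin{equation}\label{eq:local}
|\xi-\eta|\le\tfrac{L}{16}\dist(\eta,Y)\le\tfrac14d(\eta).
\end{equation}
If $\eta\notin D^*$, then $S(y)=\{\eta\}$. If $\eta\in D^*$, then $S(y)$ is a subset of $Z$ of diameter at most $d(\eta)/2$. It lies in a lattice $h\Lambda$ with $h\ge3d(\eta)/(4L)$, so its nonzero differences belong to $h\Lambda_L$.

For $\xi\in Z$ let $V_\xi=\{y:\xi\in S(y)\}$. For $y\in V_\xi$, \eqref{eq:local} gives $|\eta(y)-\xi|\le d(\xi)/3$ and $S(y)\subset\overline B(\xi,2d(\xi)/3)$. This ball contains a bounded number of points of $Z$. Hence $V_\xi$ is a convex polygon of diameter at most $Cd(\xi)/\mu$ with a bounded number of sides, each normal to a vector in $\Lambda_L$. It contains $\nabla g(\xi)$ in its interior.

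\emph{Step 3: Rounding off.} Let $\tilde f=(\phi^*+q_{A^{-1}})^*$. Then $0\le D^2\tilde f\le A$, and
\[
\nabla\tilde f(x)=\xi\iff x=y+A^{-1}\xi\ \text{ for some $y$ with }\xi\in\conv S(y).
\]
If $x\notin D$, this holds with $\xi=\nabla f(x)$ and $y=\nabla g(\xi)$. Moreover $\phi^*(\xi)=g(\xi)$ in this case, so $\tilde f(x)=f(x)$. The points $x\in D$ are exactly those for which $\eta(y)\in D^*$. Therefore $D$ is partitioned, in a locally finite way, into the convex sets
\[
P_S=V_S+A^{-1}\conv S,\qquad V_S=\{y:S(y)=S\},\quad S\subset Z .
\]
If $S=\{\xi\}$, then $V_S$ is the interior of $V_\xi$, and $\nabla\tilde f=\xi$ on $P_S$. These are the flat polygons. If $\conv S$ is a segment with direction $k\in\Lambda_L$, then $V_S$ lies in a line normal to $k$. On $P_S$ we have $\nabla\tilde f=\xi_0+tk$ with $k\cdot x=\text{const}+t\,k\cdot A^{-1}k$, which gives the rank-one Hessian in \eqref{eq:list}. If $\conv S$ is two-dimensional, then $V_S$ is a point and $D^2\tilde f=A$.

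\emph{Step 4: Estimates.} Let $\xi\in S$ and $r_\xi=d(\xi)/\mu$. Then $\diam P_S\le Cr_\xi$. If $S\ne\{\xi\}$, then $P_S$ lies in a strip of width $C\mu r_\xi$, because $A^{-1}\le I$. Each $\xi$ belongs to a bounded number of sets $S$. By \eqref{eq:sep} the balls $B(\xi,d(\xi)/(2L+2))$ are disjoint, so
\[
\sum_{\xi\in Z}r_\xi^{2-\theta}\le C\mu^{\theta-2}\wt_\theta(D^*)\le C\wt_\theta(D).
\]
Now (a) follows from Lemma \ref{lem:weight} (i).

For (b), recall that $\nabla\tilde f$ is $|A|$-Lipschitz, equals $\xi$ on $P_{\{\xi\}}$, and maps $\p D$ to $\p D^*$. By \eqref{eq:sep}, the distance from $P_{\{\xi\}}$ to $\p D$ and to every other flat polygon is at least $d(\xi)/C$. On the other hand $P_{\{\xi\}}$ contains the point $\nabla f^*(\xi)$, which is within $2r_\xi$ of $\p D$.
\end{proof}

We apply this to the three-well problem in the following language.

\begin{defi}\label{def:repl}
Let $\psi\in C^{1,1}(\R^2)$. A \emph{replacement} of $\psi$ in an open set $D$ is a function $\tilde\psi\in C^{1,1}(\R^2)$ with $\tilde\psi=\psi$ outside $D$, together with a countable partition of $D$, up to a null set, into open sets on which $D^2\tilde\psi$ is constant. These sets are of two kinds: \emph{finished} convex polygons $P$, on which $z(D^2\tilde\psi)\in\W$, and \emph{unfinished} axis-parallel squares $Q$. We set
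\[
\F_\theta=\sum_P\wt_\theta(P),\qquad\U_\theta=\sum_Q\ell(Q)^{2-\theta}.
\]
\end{defi}

The rescaling $\psi\mapsto\ell^2\psi(\cdot/\ell)$ preserves Hessians and multiplies $\F_\theta$ and $\U_\theta$ by $\ell^{2-\theta}$. Replacements in countably many disjoint squares can be carried out simultaneously, provided that their Hessians are uniformly bounded.

\begin{lem}[Extracting one variant]\label{lem:extract}
Given $\mu_0,\epsilon\in(0,1)$, there is $\kappa>0$ with the following property. Suppose that
\[
z(H)=w_j+\mu(z_1-w_j),\qquad z_1\in\T,\quad0<\mu\le\mu_0 .
\]
Choose a sign, and define $H_1$ by $z(H_1)=z_1$ and $\tau(H_1)=\tau(H)\pm|z_1-z(H)|$. If $|D^2\psi-H|\le\kappa|z(H)-w_j|$ in a square of side $\ell$, then $\psi$ has a replacement in this square such that $|D^2\tilde\psi-H|\le10$ there, $|D^2\tilde\psi-H_1|\le4\epsilon$ on the unfinished squares, and
\[
\F_\theta\le C_\theta\ell^{2-\theta},\qquad\U_\theta\le C_\theta\,\mu^{1-\theta}\ell^{2-\theta}.
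\]
The constant $C_\theta$ depends only on $\theta,\mu_0,\epsilon$.
\end{lem}

\begin{proof}
We may assume $\ell=1$. Let $\omega$ be given by Proposition \ref{prop:lam} for $\sqrt{\mu_0}$ and $\epsilon$. By \eqref{eq:rankone} there is $R\ge0$ of rank one with $z(R)=\pm(z_1-w_j)$. Then $|R|\le\sqrt3$ and $H_1=H\pm(1-\mu)R$. The matrix $W=H\mp\mu R_\omega$ satisfies $z(W)=w_j$.

In the square, $f=\pm(\psi-q_W)$ obeys $|D^2f-\mu R_\omega|\le\kappa\mu|R|$. Subtract $\mu q_{R_\omega}$ and a tangent plane, apply a bounded extension operator for $W^{2,\infty}$, and add these terms back. This extends $f$ from the square to $\R^2$ with $|D^2f-\mu R_\omega|\le C\kappa\mu|R|$. Since $R_\omega\ge\omega|R|I$, for small $\kappa$ Proposition \ref{prop:lam} applies with $\mu\min\{\frac32,\mu_0^{-1/2}\}$ in place of $\mu$.

Set $\tilde\psi=\psi\pm(\tilde f-f)$. On the flat polygons $D^2\tilde\psi=W$, so they are finished. On the bent ones $|D^2\tilde\psi-H_1|\le(\epsilon+\omega)|R|\le4\epsilon$, and we declare their Whitney squares unfinished. The bounds follow from Proposition \ref{prop:lam} (a) and Lemma \ref{lem:weight} (ii).
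\end{proof}

Repeating this a bounded number of times, we can move the unfinished strains to any prescribed place in $\T$ and keep the skew part under control.

\begin{lem}[Resetting]\label{lem:reset}
Let $V\subset\T$ be open and nonempty, and let
\[
\V=\{H:z(H)\in V,\ |\tau(H)|<1\}.
\]
Let $\mathcal C$ be a compact set of symmetric matrices with $z(\mathcal C)\subset\T$. Then for every $H\in\mathcal C$ the function $q_H$ has a replacement in the unit square such that $D^2\tilde\psi\in\V$ on the unfinished squares, $|D^2\tilde\psi|\le C$ and $\F_\theta+\U_\theta\le C_\theta$. The constants are independent of $H\in\mathcal C$.
\end{lem}

\begin{proof}
Call a matrix \emph{good} if the conclusion holds, with uniform constants, for all matrices in some neighbourhood of it. By compactness it suffices to show that every $H$ with $z(H)\in\T$ is good. The elements of $\V$ are good, as nothing has to be done. If $H$ and $H_1$ are related as in Lemma \ref{lem:extract} and $H_1$ is good, then so is $H$: apply that lemma with a small $\epsilon$, and then treat the unfinished squares.

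In barycentric coordinates, the move from $z(H)$ to $z_1$ multiplies the $j$-th coordinate by an arbitrary factor in $(0,1)$ and renormalizes. So at most three moves lead from any point of $\T$ to a given $z_*\in V$. Halving the three coordinates in turn gives a closed loop of moves through $z_*$. Each move changes $\tau$ by $\pm|z_1-z(H)|$, which has modulus less than one, and we are free to choose the sign. Always choosing the sign opposite to that of $\tau$, we reach $\V$ after finitely many loops.
\end{proof}

\subsection{Periodic stress-free patterns}

\begin{lem}\label{lem:periodic}
There are an open disc $V$ with $\overline V\subset\T$ and a constant $C$ with the following property. For every $H$ with $z(H)\in V$ there is a periodic function $\Pi$ with $\|\Pi\|_{W^{2,\infty}(\R^2)}\le C$, and a tiling of the plane by parallelograms of diameter at most $C$ and area at least $1/C$, such that on each tile $H+D^2\Pi$ is constant and $z(H+D^2\Pi)\in\W$.
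\end{lem}

\begin{proof}
Let $n_2,n_3$ be the unit vectors at the angles $75^\circ$ and $105^\circ$. Then $z(\sqrt3\,n_j\otimes n_j)=w_j-w_1$. Let $b$ be the piecewise affine interpolant of $t^2/2$ at the integers. For $\alpha,\beta>0$ and $\xi=y_1n_2+y_2n_3$ set
\[
F(\xi)=\frac{|\xi|^2}{2\sqrt3}+\alpha\,b(y_1)+\beta\,b(y_2).
\]
This is a positive definite quadratic form plus a periodic function. Hence $F^*=q_{H'}+\Pi$ with $\Pi$ periodic, and $H'$ is the mean of $D^2F^*$. By Lemma \ref{lem:legendre}, a period cell of $F^*$ consists of four parallelograms. Their Hessians and areas are
\[
\begin{array}{c|cccc}
D^2F^*&\sqrt3\,I&\sqrt3\,n_2\otimes n_2&\sqrt3\,n_3\otimes n_3&0\\ \hline
\text{area}&1/6&2\beta/\sqrt3&2\alpha/\sqrt3&2\alpha\beta
\end{array}
\]
So $w_1+z(D^2F^*)\in\W$, and $\Pi$ has the required property whenever $z(H)=w_1+z(H')$. The barycentric coordinates of $w_1+z(H')$ satisfy
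\[
\Big(\frac{\lambda_2}{\lambda_1},\frac{\lambda_3}{\lambda_1}\Big)=\frac{4\sqrt3\,(\beta,\alpha)}{1+12\alpha\beta}.
\]
This map is a local diffeomorphism wherever $12\alpha\beta\ne1$. We let $V$ be a small disc in the image of a neighbourhood of $(\alpha,\beta)=(1,1)$.
\end{proof}

\subsection{The convex integration algorithm}

From now on $V$ is the disc from Lemma \ref{lem:periodic}, and $\V$ is the associated set from Lemma \ref{lem:reset}. The next statement is the central step in the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:step}
For every $H\in\V$ and $h\in(0,1)$, the function $q_H$ has a replacement in the unit square such that $D^2\tilde\psi\in\V$ on the unfinished squares and
\[
|D^2\tilde\psi|\le C,\qquad\F_\theta\le C_\theta h^{-1},\qquad\U_\theta\le C_\theta h^{1-\theta}.
\]
The constants are independent of $H$ and $h$.
\end{prop}

\begin{proof}
Fix $\gamma>0$ such that the points $w_j+(1+\gamma)(z-w_j)$, with $z\in V$ and $j\in\{1,2,3\}$, lie in a compact subset of $\T$. Fix $\epsilon\in(0,1)$ such that $5\epsilon$ is less than the distance of this subset to $\p\T$. Let $\kappa$ be given by Lemma \ref{lem:extract} for $\mu_0=1/(1+\gamma)$ and $\epsilon$.

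\emph{Step 1: The cut-off.} Let $Q$ be the unit square and $d=\dist(\cdot,\R^2\setminus Q)$. Let $\rho$ be the mollification of $(d/h-1)_+$ at scale $h/2$. Then $\rho\ge0$, $\rho=0$ outside $Q$, $\rho\ge d/h-2$, and $h|\nabla\rho|+h^2|D^2\rho|\le C$. For a small $\kappa_1\in(0,1)$ let
\[
\eta=e^{-\kappa_1\rho},\qquad\psi(x)=q_H(x)+(1-\eta(x))\,h^2\,\Pi(x/h),
\]
with $\Pi$ from Lemma \ref{lem:periodic}. Then $\psi=q_H$ outside $Q$, and
\[
h|\nabla\eta|+h^2|D^2\eta|\le C\kappa_1\eta .
\]

Let $P$ be a tile of the rescaled pattern which meets $Q$. Let $W_P$ be the value of $H+D^2\Pi(\cdot/h)$ on it, with $z(W_P)=w_j$. Let $\eta_P$ be the value of $\eta$ at some point of $P\cap Q$. On $P$ we have $|\eta-\eta_P|\le C\kappa_1\eta_P$, and hence
\[
|D^2\psi-H_P|\le C\kappa_1\eta_P,\qquad H_P:=W_P+\eta_P(H-W_P).
\]
Since $|z(H_P)-w_j|=\eta_P|z(H)-w_j|\ge\eta_P/C$, we can fix $\kappa_1$, independently of $H$, $h$ and $P$, such that $|D^2\psi-H_P|\le\kappa|z(H_P)-w_j|$ on $P$.

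\emph{Step 2: Removing the error.} We apply Lemma \ref{lem:extract} in every Whitney square of $P\cap Q$, with the matrix $H_P$, with either sign, and with
\[
z_1=w_j+(1+\gamma)(z(H)-w_j),\qquad\mu=\eta_P/(1+\gamma).
\]
By Lemma \ref{lem:weight}, the tile contributes at most $C_\theta h^{2-\theta}$ to $\F_\theta$ and at most $C_\theta\eta_P^{1-\theta}h^{2-\theta}$ to $\U_\theta$. There are at most $Ch^{-2}$ tiles. For each integer $m\ge0$, at most $C/h$ of the chosen points have $mh\le d<(m+1)h$, and for these $\eta_P\le e^{-\kappa_1(m-2)}$. Therefore
\[
\F_\theta\le C_\theta h^{-\theta},\qquad\U_\theta\le C_\theta h^{1-\theta}\sum_{m\ge0}e^{-(1-\theta)\kappa_1(m-2)}\le C_\theta h^{1-\theta}.
\]
By the choice of $\epsilon$, the unfinished Hessians lie in a compact set $\mathcal C$ with $z(\mathcal C)\subset\T$ which does not depend on $H$ or $h$. An application of Lemma \ref{lem:reset} in each unfinished square completes the proof.
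\end{proof}

\begin{alg}\label{alg}
Let $z(H)\in\T$.
\begin{itemize}
\item[Step 1:] \emph{Initialization.} Apply Lemma \ref{lem:reset} to $q_H$ in each Whitney square of $\Omega$. Call the result $\psi_1$.
\item[Step 2:] \emph{Update.} Given $\psi_k$, apply Proposition \ref{prop:step} with $h=2^{-k}$ in each of its unfinished squares, after rescaling and subtracting an affine function. Call the result $\psi_{k+1}$.
\end{itemize}
\end{alg}

Each $\psi_k$ is a replacement of $q_H$ in $\Omega$ whose unfinished Hessians lie in $\V$. Hence the algorithm is well defined, and $D^2\psi_k$ is bounded uniformly in $k$.

\section{Quantitative Analysis}\label{sec:quant}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\theta\in(0,1)$, and let $\F^k,\U^k$ be the quantities $\F_\theta,\U_\theta$ for $\psi_k$. By Lemmas \ref{lem:weight} (ii) and \ref{lem:reset} we have $\F^1+\U^1\le C_\theta\wt_\theta(\Omega)<\infty$. Proposition \ref{prop:step} gives
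\[
\U^{k+1}\le C_\theta2^{-k(1-\theta)}\U^k,\qquad\F^{k+1}\le\F^k+C_\theta2^k\,\U^k .
\]
Thus $\U^k\le C_\theta^k\,2^{-(1-\theta)k(k-1)/2}\wt_\theta(\Omega)$, and $\sup_k\F^k<\infty$.

In particular, the total area of the unfinished squares tends to zero. Finished polygons are never modified again. Hence $\psi_k-q_H$ converges in $W^{2,1}(\R^2)$, and the limit $\psi$ of the $\psi_k$ is a $C^{1,1}$ solution of \eqref{eq:psi}. Its Hessian is constant on each finished polygon $P$. These polygons cover $\Omega$ up to a null set, and
\begin{equation}\label{eq:sum}
\sum_P\wt_\theta(P)<\infty\quad\text{for every }\theta\in(0,1).
\end{equation}
Lemma \ref{lem:weight} (iii), applied to $v=D^2\psi-H$, shows that $u=2J\nabla\psi$ has the asserted regularity.

Finally, $u$ is locally affine outside the closed set $\Sigma=\overline\Omega\setminus\bigcup_PP$. By \eqref{eq:sum}, the $r$-neighbourhood of $\Sigma$ has area at most $C_\theta r^\theta$ for all $r,\theta\in(0,1)$. As $\p\Omega\subset\Sigma$, the box dimension of $\Sigma$ is one.
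\end{proof}

\section{Lattice Constructions}\label{sec:lattice}

In this section we prove Theorem \ref{thm:BV}. We first construct a solution which may also take the value $z=0$. The regions where it does so will have shapes which can be filled with the stars of the Appendix.

\subsection{Reduction to a lattice problem}

We use the oblique coordinates $y$ given by $\xi=y_1\nu_2+y_2\nu_3$. Let
\[
B=\diag\Big(1+\frac{\sqrt3}2,\frac{\sqrt3}2\Big),\qquad c=\sqrt3-\frac32>0 .
\]
Then $z(B)=w_1$ and $B^{-1}\ge\frac12I$. Since $\nu_2\cdot B^{-1}\nu_2=\nu_3\cdot B^{-1}\nu_3=1$ and $\nu_2\cdot B^{-1}\nu_3=\sqrt3-1$, we have
\begin{equation}\label{eq:B}
q_{B^{-1}}(\xi)=\tfrac12|\xi|^2+c\,y_1y_2 .
\end{equation}

\begin{lem}\label{lem:normal}
After a rotation by a multiple of $60^\circ$ and the addition of a multiple of $I$, every $H$ with $z(H)\in\T$ satisfies
\[
0<H<B,\qquad\tfrac12<\nu_2\cdot H^{-1}\nu_3<\sqrt3-1 .
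\]
\end{lem}

\begin{proof}
Rotate so that $w_1$ is a well nearest to $z=z(H)$. Then $z=\frac12-\rho e^{i\vartheta}$ with $0<\rho\le\frac12$ and $\cos\vartheta>\sqrt3/2$. Let $H_0$ be the matrix with this value of $z$ and with $\tau=\frac{1+\sqrt3}2-\rho$. Then $H_0\le B$, and $\nu_2\cdot H_0^{-1}\nu_3=a/b$, where
\[
a=\tfrac\tau2+\operatorname{Re}z=\tfrac{3+\sqrt3}4-\rho(\tfrac12+\cos\vartheta),\qquad
b=\det H_0=\tfrac{3+2\sqrt3}4-\rho(1+\sqrt3-\cos\vartheta).
\]
We have $b>0$, so $H_0>0$, and
\[
2a-b=\tfrac34-\rho(3\cos\vartheta-\sqrt3)>0,\qquad(\sqrt3-1)b-a=\rho(\sqrt3\cos\vartheta-\tfrac32)>0 .
\]
Take $H=H_0-tI$ with a small $t>0$.
\end{proof}

Let $H$ be normalized in this way. By \eqref{eq:B},
\[
q_{H^{-1}}(\xi)=\tfrac12|\xi|^2+g_0(y),\qquad g_0(y)=c\,y_1y_2+q_N(y),
\]
where $N$ is positive definite and $-c<N_{12}<0$. Let $D$ be the domain $H\Omega$ in the coordinates $y$, and let $d=\dist(\cdot,\p D)$.

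A \emph{cell of mesh $h$} is a square of the grid $h\Z^2$ in the $y$-plane, or one of the two triangles into which such a square is split by its diagonal of direction $(1,-1)$. In the $\xi$-plane these triangles are equilateral, and every edge is parallel to one of $\nu_1,\nu_2,\nu_3$. A piecewise smooth continuous function has a \emph{convex kink} along an edge if the jump of its normal derivative is nonnegative.

\begin{prop}\label{prop:lattice}
There are a continuous function $\tilde g$ on $D$ and a locally finite partition of $D$ into cells, each of mesh comparable to its distance from $\p D$, such that
\begin{itemize}
\item[(a)] $\tilde g$ is affine on each triangle, and $\tilde g-c\,y_1y_2$ is affine on each square,
\item[(b)] $\tilde g$ has a convex kink along every edge,
\item[(c)] $|\tilde g-g_0|\le Cd^2$.
\end{itemize}
\end{prop}

\subsection{Proof of Proposition \ref{prop:lattice}}

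We work in the $y$-plane with its Euclidean metric. We choose a small $\delta>0$, then a small $\epsilon>0$, and finally a large integer $n$. Constants $C$ depend only on $H$. Constants $C'$ may also depend on $\epsilon$, but not on $n$.

\emph{Step 1: A first lamination.} Let $\delta_0>0$ be the smallest eigenvalue of $N$. Fix $\delta$ with $0<5\delta\le\min\{\delta_0,c\}$ and $c':=c-\delta>|N_{12}|$. The matrix $N-\delta_0I$ is positive semidefinite and singular. So for some $a>0$
\[
N-\delta_0I=\mu R,\qquad R=c'\begin{pmatrix}a&-1\\-1&1/a\end{pmatrix},\qquad\mu=\frac{|N_{12}|}{c'}\in(0,1).
\]
Let $\omega<\epsilon$ be given by Proposition \ref{prop:lam} for $\mu_0=\mu$ and $\epsilon$. Then $N=\delta_1I+\mu R_\omega$, with $\delta_1\ge4\delta$ if $\epsilon$ is small. Apply that proposition to $\mu q_{R_\omega}$ in $D$, and call the resulting function $G$. Let $P_i$ be the closures of its flat polygons. Thus $G$ is convex, it coincides on $P_i$ with an affine function $\ell_i$, and $|D^2G-R|\le C\epsilon$ a.e. in $D\setminus\bigcup_iP_i$. The function
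\[
g=c\,y_1y_2+\tfrac{\delta_1}2|y|^2+G
\]
is of class $C^{1,1}$ and equals $g_0$ outside $D$. Hence $|g-g_0|\le C'd^2$.

\emph{Step 2: The scales.} Let $U_i(t)=\{y:\dist(y,P_i)\le tr_i\}$, where $r_i$ is a small fixed multiple of $\dist(P_i,\p D)$. By Proposition \ref{prop:lam} (b) we can arrange that the sets $U_i(4)$ are disjoint subsets of $D$, and that $r_i\le d\le C'r_i$ on $U_i(4)$. Let $k_i=\lfloor\log_2(1/r_i)\rfloor$. Interpolating between $k_i$ and $\log_2(1/d)$ in $U_i(4)\setminus U_i(3)$, we obtain a function $\lambda$ on $D$ with
\[
|\lambda-\log_2(1/d)|\le C',\qquad|\nabla\lambda|\le C'/d,\qquad\lambda=k_i\ \text{ on }U_i(3).
\]
Where $|\lambda-k|<1$, with $k\in\Z$, we use the meshes $h_k=2^{-k-n}$ and $h_{k\pm1}$. There $h_k$ is comparable to $2^{-n}d$, and $\lambda$ varies by at most $C'2^{-n}$ between neighbouring nodes.

\emph{Step 3: Staircases.} For a function $\gamma$ on $h\Z^2$, let $\Delta_1\gamma$ and $\Delta_2\gamma$ be the centred second difference quotients at a node. Let $\Delta_{12}\gamma$ be the mixed difference quotient on a square. For each $k$ we construct a function $\gamma_k$ on $h_k\Z^2$ such that, in the region $|\lambda-k|\le0.95$,
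\begin{equation}\label{eq:L}
\begin{aligned}
&\Delta_1\gamma_k\ge3\delta\ \text{ and }\ \Delta_2\gamma_k\ge3\delta\quad\text{at each node},\\
&\Delta_{12}\gamma_k=c\ \text{ or }\ |\Delta_{12}\gamma_k-\delta|\le\delta/2\quad\text{on each square}.
\end{aligned}
\end{equation}
Outside the sets $U_i(2)$ with $k_i=k$ we take $\gamma_k=g$. As $G$ is convex and $|\p_{12}g-\delta|\le C\epsilon$ off the polygons $P_i$, this gives \eqref{eq:L} on all stencils which avoid these sets.

Now fix $i$ with $k_i=k$, and write $P=P_i$, $r=r_i$, $h=h_k$. Subtracting $\ell_i$, we may assume $G=0$ on $P$. All sides of $P$ have slopes within $C\epsilon$ of $a$. So $P$ is the region between two increasing piecewise affine graphs $\varphi_-\le\varphi_+$ over an interval, which agree at its endpoints. Continue both functions to $\R$ with slope $a$. Define
\[
\Gamma(y)=c'\int_{-\infty}^{y_1}(\varphi_-(t)-y_2)_+\,dt+c'\int_{y_1}^\infty(y_2-\varphi_+(t))_+\,dt .
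\]
Then
\begin{equation}\label{eq:gradGamma}
\begin{aligned}
\p_1\Gamma&=c'(\varphi_-(y_1)-y_2)_+-c'(y_2-\varphi_+(y_1))_+,\\
\p_2\Gamma&=c'\,|\{t>y_1:\varphi_+(t)<y_2\}|-c'\,|\{t<y_1:\varphi_-(t)>y_2\}| .
\end{aligned}
\end{equation}
Hence $\Gamma$ is of class $C^{1,1}$ and vanishes on $P$. Off $P$ we have $\p_{11}\Gamma=c'\varphi_\pm'$, $\p_{12}\Gamma=-c'$ and $\p_{22}\Gamma=c'(\varphi_\pm^{-1})'$, so $|D^2\Gamma-R|\le C\epsilon$. Integrating from the nearest point of $P$ yields
\[
|\nabla(\Gamma-G)|\le C\epsilon r,\qquad|\Gamma-G|\le C\epsilon r^2\qquad\text{in }U_i(3).
\]

Let $\Gamma^h$ be defined like $\Gamma$, with $\varphi_\pm$ replaced by the step functions
\[
\varphi_\pm^h(t)=h\big\lfloor\varphi_\pm(h\lfloor t/h\rfloor)/h\big\rfloor .
\]
These are nondecreasing, they satisfy $\varphi_-^h\le\varphi_+^h$, and $|\varphi^h_\pm-\varphi_\pm|\le Ch$. Formula \eqref{eq:gradGamma} also holds for $\Gamma^h$. It shows that $\Gamma^h$ is convex in each variable separately. It also shows that $\p_{12}\Gamma^h=0$ on the squares between the two staircases, which lie within distance $Ch$ of $P$, and that $\p_{12}\Gamma^h=-c'$ on all other squares. Finally, since the slopes of $\varphi_\pm$ are bounded below, it gives $\Lip(\Gamma^h-\Gamma)\le Ch$. Thus $w=\Gamma^h-G$ satisfies
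\[
\Lip w\le C\epsilon r+Ch,\qquad|w|\le C\epsilon r^2+C'hr\qquad\text{in }U_i(3).
\]

Let $\chi$ be a fixed smooth function of $\dist(\cdot,P)/r$, with values in $[0,1]$, equal to $1$ on $U_i(1)$ and to $0$ outside $U_i(2)$. As $P$ is convex, $r|\nabla\chi|+r^2|D^2\chi|\le C$. Near $P$ we define
\[
\gamma_k=g+\chi w=c\,y_1y_2+\tfrac{\delta_1}2|y|^2+\chi\,\Gamma^h+(1-\chi)G .
\]
Let $\Delta$ be one of the three difference quotients, and let $\chi_0$ be the value of $\chi$ at a node of its stencil. Taylor expansion of $\chi$ at this node gives
\[
|\Delta(\chi w)-\chi_0\Delta w|\le C\big(\Lip\chi\,\Lip w+\|D^2\chi\|_\infty\|w\|_\infty\big)\le C\epsilon+C'2^{-n}.
\]
Up to this error, $\Delta_1\gamma_k$ and $\Delta_2\gamma_k$ are at least $\delta_1$. On the squares between the staircases $\chi=1$, so $\Delta_{12}\gamma_k=c$ exactly. On any other square $\Delta_{12}\Gamma^h=-c'$. If $\chi_0<1$, the square does not meet $P$, so also $|\Delta_{12}G+c'|\le C\epsilon$. Hence $|\Delta_{12}\gamma_k-\delta|\le C\epsilon+C'2^{-n}$. This proves \eqref{eq:L} for small $\epsilon$ and large $n$.

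\emph{Step 4: Interpolation.} Let $g_k$ be the following interpolant of $\gamma_k$. It is bilinear on the squares with $\Delta_{12}\gamma_k=c$. All other squares are split, and $g_k$ is affine on both triangles. Then $g_k$ is continuous and satisfies (a).

Across a diagonal, $\p_1g_k$ jumps by $h_k\Delta_{12}\gamma_k\ge\delta h_k/2$. Across a vertical edge, the jump of $\p_1g_k$ is affine along the edge. At each endpoint it equals either $h_k\Delta_1\gamma_k$ or $h_k(\Delta_1\gamma_k-\Delta_{12}\gamma_k)$, where $\Delta_{12}$ is taken on an adjacent \emph{split} square. By \eqref{eq:L} the jump is at least $3\delta h_k/2$. Horizontal edges are treated in the same way. So all kinks of $g_k$ are convex. We set
\[
\tilde g=g_k\quad\text{in }\{|\lambda-k|<0.2\}.
\]

\emph{Step 5: Halving the mesh.} It remains to define $\tilde g$ in $\{0.1<\lambda-k<0.9\}$. This region stays away from all $U_i(3)$. So $g_k$ and $g_{k+1}$ are there the piecewise affine interpolants of $g$ on a coarse and a fine triangulation. Write $h=h_k$.

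Two triangles with a common edge form a parallelogram. The \emph{excess} of a function at that edge is the sum of its values at the two vertices off the edge, minus the sum of its values at the endpoints. A piecewise affine function has a convex kink exactly when the excess is nonnegative. By Step 4, $g_{k+1}$ has excess at least $\delta h^2/8$ at every fine edge. The function $g_k$ has excess at least $\delta h^2/4$ at the fine edges contained in coarse edges. It has excess zero at the other fine edges, the \emph{midlines} of the coarse triangles.

Mark the coarse nodes with $\lambda>k+0.3$. Define $m$ on the fine nodes as follows: $m=1$ at the midpoint of each coarse edge with at least one marked endpoint, and $m=0$ elsewhere. Let $\beta=\delta h^2/16$ and consider $g_k-\beta m$. At fine edges contained in coarse edges, its excess is at least $\delta h^2/4-2\beta\ge\beta$. In a coarse triangle with vertices $1,2,3$, its excess at the midline parallel to the side $23$ is
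\[
\beta\,(m_{12}+m_{13}-m_{23}),
\]
where $m_{ij}$ is the value at the midpoint of the side $ij$. This is nonnegative, and it equals $\beta$ if all three vertices are marked. Hence $g_k-\beta m$ has nonnegative excess everywhere, and excess at least $\beta$ where $\lambda>k+0.4$.

Let $\zeta=\min\{1,5(\lambda-k-0.5)_+\}$. We let $\tilde g$ be piecewise affine on the fine triangulation, with nodal values
\[
(1-\zeta)(g_k-\beta m)+\zeta\,g_{k+1}.
\]
This agrees with $g_k$ for $\lambda<k+0.2$ and with $g_{k+1}$ for $\lambda>k+0.8$, so the definitions are consistent. On a parallelogram where $\zeta$ vanishes at all four vertices, the excess is nonnegative. On any other parallelogram both functions have excess at least $\beta$. They differ by at most $Ch^2$, and $\zeta$ varies by at most $C'2^{-n}$. So the excess of $\tilde g$ is at least $\beta-C'2^{-n}h^2$, which is positive for large $n$.

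We now fix $n$. For the partition, take the maximal squares among those of mesh $h_k$, $k\in\Z$, on which $\min\lambda\le k+0.15$. On a maximal square of mesh $h_k$ we have $k-0.85<\lambda<k+0.2$. We split it unless $\tilde g-c\,y_1y_2$ is affine on it. Then (a) and (b) hold. All modifications of $g$ were bounded by a multiple of $d^2$, which gives (c). \qed

\subsection{Proof of Theorem \ref{thm:BV}}

We return to the variable $\xi$. Constants now depend on $H$ and $\Omega$. Set
\[
F=\tfrac12|\xi|^2+\tilde g\ \text{ in }H\Omega,\qquad F=q_{H^{-1}}\ \text{ elsewhere}.
\]
On the cells, $D^2F$ equals $I$ or $B^{-1}$ by \eqref{eq:B}. Also $H^{-1}\ge B^{-1}\ge\frac12I$. By Proposition \ref{prop:lattice} (b), the function $F-\frac14|\xi|^2$ is locally convex in $H\Omega$. By (c), at every point outside $H\Omega$ it is differentiable, with the same value and gradient as the convex function $q_{H^{-1}}-\frac14|\xi|^2$. Its one-sided derivatives are therefore monotone along every line, and it is convex.

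So $f=F^*$ is of class $C^{1,1}$ and equals $q_H$ outside $\Omega$. The sets $X_\sigma$ of Lemma \ref{lem:legendre} form a locally finite partition of $\Omega$. Since $\tilde g$ is affine along edges, they are of four types:
\begin{itemize}
\item If $\sigma$ is a square, then $D^2f=B$, and $z(D^2f)=w_1$.
\item If $\sigma$ is an edge, then $D^2f=\nu_j\otimes\nu_j$ for some $j$, and $z(D^2f)=w_j$.
\item If $\sigma$ is a triangle, then $D^2f=I$, and $X_\sigma$ is a translate of $\sigma$.
\item If $\sigma$ is a vertex, then $D^2f=0$, and each side of $X_\sigma$ is perpendicular to one of $\nu_1,\nu_2,\nu_3$.
\end{itemize}
To each nondegenerate polygon $X_\sigma$ of the last two types we apply Lemma \ref{lem:star}, and we add the resulting functions to $f$. The sum $\psi$ solves \eqref{eq:psi}, and $D^2\psi\in L^q(\Omega)$ for all $q<\infty$.

Let $d_\sigma$ be the distance from $\sigma$ to $\p(H\Omega)$. On each cell, $\tilde g-g_0$ is a quadratic polynomial, and the cell has size comparable to $d$. So (c) implies $|\nabla\tilde g-\nabla g_0|\le Cd$. Hence $X_\sigma$ has diameter at most $Cd_\sigma$ and lies within $Cd_\sigma$ of $\p\Omega$. Since $\nabla f$ is Lipschitz, its distance to $\p\Omega$ is also at least $d_\sigma/C$.

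As $\Omega$ is Lipschitz, at most $C2^k$ of the sets $\sigma$ have $2^{-k}\le d_\sigma<2^{1-k}$. By Lemma \ref{lem:star} and the boundedness of $D^2f$, each of them contributes at most $C2^{-k}$ to $|D^3\psi|$. Only those with $d_\sigma\ge r/C$ are relevant in $\Omega_r$. Therefore $|D^3\psi|(\Omega_r)\le C|\log r|$.

Lemma \ref{lem:star} also gives $\int_{X_\sigma}|D^2\psi|\le C|X_\sigma|$ and $|\nabla\psi-Hx|\le C\dist(x,\p\Omega)$. Every $X_\sigma$ which meets $\Omega\setminus\Omega_r$ lies in $\Omega\setminus\Omega_{Cr}$. This yields the two remaining estimates for $u=2J\nabla\psi$. \qed

\section{Rigidity and Scaling}\label{sec:rigid}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
(i) A measurable function $v$ on a connected open set in $\R^2$ with $\iint|v(x)-v(y)|\,|x-y|^{-3}\,dx\,dy<\infty$ is constant \cite{Br}. If $v\in W^{s,p}(\Omega)$ with $sp\ge1$ takes finitely many values, this integral is finite. So $e(\nabla u)$ would be a constant in $K$. This is impossible, since its mean over $\Omega$ is $e(M)\notin K$.

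(ii) Suppose that $e(\nabla u)\in BV(\Omega)$. Write $u=2J\nabla\psi$, $z=z(D^2\psi)=z_1+iz_2$ and $\tau=\tau(D^2\psi)$. Then $z\in BV_{loc}(\R^2)$, and $z$ takes finitely many values. The symmetry of third derivatives gives
\[
\p_1\tau=\p_1z_1+\p_2z_2,\qquad\p_2\tau=\p_1z_2-\p_2z_1 .
\]
Hence $D^2\psi\in BV_{loc}(\R^2)$, and its derivative is a pure jump measure concentrated on the jump set of $z$. At almost every jump point, with normal $n$, the jump of $D^2\psi$ is a multiple of $n\otimes n$. By \eqref{eq:rankone} the jumps satisfy
\begin{equation}\label{eq:jump}
[z]=[\tau]\,n^2 .
\end{equation}
Inside $\Omega$ it follows that $[\tau]=\pm\sqrt3/2$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, the function $\exp(4\pi i\tau/\sqrt3)$ has zero derivative in $\Omega$. So $\tau$ is constant modulo $\sqrt3/2$ in $\Omega$, and the same holds for its inner trace on $\p\Omega$.

Let $\rho_j=|w_j-z(H)|=\frac12|e(M)-e^{(j)}|$. By \eqref{eq:jump}, at almost every point of $\p\Omega$ there are an index $j$ and a sign such that the inner trace of $\tau$ is $\tau(H)\pm\rho_j$ and
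\[
n^2=\pm(w_j-z(H))/\rho_j .
\]
Since $z(H)\in\T$, we have $0<\rho_j<\sqrt3/2$, and $\sqrt3/2<\rho_i+\rho_j<\sqrt3$ for $i\ne j$. By assumption the $\rho_j$ are distinct and $2\rho_j\ne\sqrt3/2$. Thus the six numbers $\pm\rho_j$ are pairwise incongruent modulo $\sqrt3/2$. The index and the sign are therefore the same almost everywhere on $\p\Omega$. So $n=\pm n_0$ for a fixed vector $n_0$, and the characteristic function of $\Omega$ is constant in the direction $Jn_0$. This contradicts the boundedness of $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scaling}]
It suffices to consider small $\varepsilon$. Let $u$ be the solution from Theorem \ref{thm:BV}. Let $\chi$ be a cut-off function supported in $\Omega_\varepsilon$, with $\chi=1$ in $\Omega_{2\varepsilon}$ and $\varepsilon|\nabla\chi|+\varepsilon^2|D^2\chi|\le C$. Set $v=Mx+\chi(u-Mx)$. Then $e(\nabla v)$ is bounded, and it lies in $K$ outside a set of area $C\varepsilon$. Moreover
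\[
|D^2v|(\Omega)\le|D^2u|(\Omega_\varepsilon)+C\int_{\Omega\setminus\Omega_{2\varepsilon}}\Big(\frac{|\nabla u-M|}{\varepsilon}+\frac{|u-Mx|}{\varepsilon^2}\Big)dx\le C|\log\varepsilon| .
\]
This proves the upper bound.

For the lower bound we use \cite[Theorem 2]{GRTZ}. It concerns a compact set $\tilde K$ of symmetric matrices and a $C^3$ arc of $\p\Omega$ on whose closure the unit tangent $t$ satisfies $t\cdot Et\ne0$ for all $E\in\tilde K$. It implies that every displacement vanishing on this arc has energy, with wells $\tilde K$, at least a positive constant times $\min\{1,\varepsilon(|\log\varepsilon|+1)\}$. We apply it to $v-Mx$ with $\tilde K=K-e(M)$. The condition excludes at most six tangent directions, so a $C^3$ boundary contains a suitable arc.
\end{proof}

\section{Appendix: Filling Regions of Zero Strain}

The construction in a triangle below is the known star from \cite[Section 7]{RZZ}, see also \cite{Conti,Pompe,CPL}. We derive it from Lemma \ref{lem:legendre} in order to fix its orientation and to obtain the bounds used above.

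\begin{lem}\label{lem:star}
Let $P$ be a convex polygon whose sides are all parallel, or all perpendicular, to vectors among $\nu_1,\nu_2,\nu_3$. Then there is a function $\varphi$ vanishing outside $P$ such that $z(D^2\varphi)\in\W$ a.e. in $P$ and
\[
|D^3\varphi|(\R^2)+\|\nabla\varphi\|_\infty\le C\diam P,\qquad\int_{\R^2}|D^2\varphi|^q\,dx\le C_q|P|\quad(1\le q<\infty).
\]
The constants do not depend on $P$.
\end{lem}

\begin{proof}
By the symmetry $\varphi\mapsto-\varphi(J\,\cdot)$ it suffices to treat the parallel case.

\emph{Step 1: A triangle.} Let $T$ be the triangle with vertices $0,\nu_2,\nu_3$ and barycentric coordinates $\beta_1,\beta_2,\beta_3$. Define $g=0$ outside $T$, and in $T$
\[
g=c\Big(\sum_{i<j}\beta_i\beta_j-\frac14+\sum_i\big(\beta_i-\tfrac12\big)_+^2\Big).
\]
In the corner $\{\beta_1\ge\frac12\}$ we have $g=c\,\beta_2\beta_3=c\,y_1y_2$, and symmetrically in the other two corners. In the middle triangle $D^2g=-2cI$. The function $g$ is nonnegative, of class $C^1$ in $T$, and zero on $\p T$. Hence $F=\frac12|\xi|^2+g$ is strongly convex, and $\varphi_0=F^*-\frac12|x|^2$ vanishes outside $T$.

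By Lemma \ref{lem:legendre} and \eqref{eq:B}, the three corners and the six half-edges of $T$ give rise to polygons on which $z(D^2\varphi_0)\in\W$. The middle triangle gives rise to a translate of $-(2-\sqrt3)T$, on which $D^2\varphi_0=\frac{\sqrt3}2I$. In this smaller triangle we add a rescaled and point-reflected copy of $\varphi_0$, and we iterate. The $k$-th summand has a bounded Hessian and is supported in a triangle of side $(2-\sqrt3)^k$. The sum of the series therefore has the required properties for $T$. By scaling and point reflection, the lemma holds for all equilateral triangles with these side directions.

\emph{Step 2: A polygon.} It suffices to tile $P$, up to a null set, by such triangles with total perimeter at most $C\diam P$. Lines parallel to $\nu_1$ through the vertices cut $P$ into at most three pieces. Each piece is an equilateral triangle, a parallelogram with an angle of $60^\circ$, or the union of one of each. From a parallelogram with sides $a\ge b$ we cut off a rhombus of side $b$, which consists of two equilateral triangles, and we repeat this with the remainder. Each cut lowers the sum of the two side lengths by the side of the rhombus. So the sides of all rhombi add up to at most $a+b$, and the remaining area tends to zero.
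\end{proof}

\end{document}
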